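\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\UP}{\mathbf{UP}}
\newcommand{\coUP}{\mathbf{coUP}}
\newcommand{\BPP}{\mathbf{BPP}}
\newcommand{\BQP}{\mathbf{BQP}}
\newcommand{\EXP}{\mathbf{EXP}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\qed}{\quad\rule{4pt}{8pt}\bigbreak}

\begin{document}
\title{\Large\bf A Simpler Oracle for $\P=\BQP$ with One-Way Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\centering Abstract}
{\em
Fortnow and Rogers constructed an oracle relative to which
$\P=\BPP=\BQP\neq\UP\cap\coUP$ and one-way functions exist. We give a
short, self-contained proof of their theorem.
\begin{itemize}
\item The oracle records the answers of its own $\BQP$ computations, so
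  the collapse takes a single query. We need no generic oracle, no
  $\PSPACE$ oracle and no classical simulation of a quantum machine.
\item The separation comes from one induction: among exponentially many
  choices of a hidden string, at most $|z|$ change the oracle's answer
  on $z$.
\end{itemize}
}

\section{Introduction}

Does the existence of one-way functions force quantum computers to be
stronger than classical ones? Fortnow and Rogers~\cite{FR} answered
this question of Simon~\cite{Simon} in a relativized world: they gave
an oracle with one-way functions and $\P=\BQP$, and indeed with
$\P=\BQP\neq\UP\cap\coUP$. These are Theorems 4.1 and 4.2 of their
paper, and we reprove both. Their results on counting classes are
independent of these and are not treated here.

The original proof joins a $\PSPACE$-complete set to a generic oracle
whose strings are exponentially far apart. Genericity is used to
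diagonalize against $\P$ and to assume that a $\BQP$ machine has bounded
error on all oracles. The quantum machine is then simulated. The
simulator finds the short oracle strings by exhaustive search. It uses
the $\PSPACE$ oracle to list the long strings that could matter, a small
set by the hybrid argument of Bennett, Bernstein, Brassard and
Vazirani~\cite{BBBV}, and it queries each of them. Later simulation
theorems~\cite{AC,CKT} cover much larger families of oracles, with more
work.

A second approach writes the answers of the quantum computations into
the oracle. Coding of this kind goes back to Baker, Gill and
Solovay~\cite{BGS}, and Beigel, Buhrman and Fortnow~\cite{BBF} used
padding to control computations that query the codes of other
computations. The closest work to ours is by Tamon and
Yamakami~\cite[Theorem 1]{TY}, who adapt that method to sketch a proof
of a stronger result, an oracle with $\P=\BQP$ and $\UP=\EXP$. They
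unfold the nested computations into a single quantum computation. This
requires them to make the errors exponentially small, to bound the
depth of the nesting, and to consider all ways of answering the
subcomputations that do not have bounded error.

We take the padded coding from these papers, but we unfold nothing. Our
contribution is a rule for the computations that do not have bounded
error: \emph{give the answer that was given before the hidden string was
added}. Under this rule an answer changes only when an acceptance
probability moves by at least $1/6$. The hybrid argument then applies to
one computation at a time, and an induction on length does the rest.
Since a $\BQP$ machine's verdict is a single bit of the oracle, we
diagonalize by preserving that one bit. A related idea appears in the
work of Bitansky, Degwekar and Vaikuntanathan~\cite{BDV}, who use random
thresholds outside the promise to make an oracle for statistical
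difference insensitive to local changes.

We include a proof of the hybrid argument. The only outside fact we use
is that $\P^A\subseteq\BPP^A\subseteq\BQP^A$ for every oracle
$A$~\cite{BV}.

\section{Definitions}

\subsection{Preliminaries}

Strings are binary. We identify a set $A$ of strings with its
characteristic function, so $A(z)=1$ means $z\in A$. Two oracles
\emph{agree below $\ell$} if they agree on all strings of length less
than $\ell$.

\subsection{Quantum computation}

Let $M_1,M_2,\ldots$ list the polynomial-time quantum oracle machines,
with amplitudes from a fixed countable set such as the rationals. As
usual, $M_i$ is clocked by a polynomial $t_i\geq 1$, with natural-number
coefficients, on every oracle. The machines need not have bounded error.

We use only the following description, which fits both quantum Turing
machines and uniform circuits. On input $x$, with $t=t_i(|x|)$, the final
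state of $M_i^A$ is
\[
U_t\,O_A\,U_{t-1}\cdots U_1\,O_A\,U_0\,\psi_0 ,
\]
where the unit vector $\psi_0$ and the unitaries $U_j$ do not depend on
$A$. The configurations form an orthonormal basis, and each of them asks
about at most one string, of length at most $t$. The unitary $O_A$ flips
the answer bit of each configuration that asks about a string in $A$,
and fixes all other configurations. The acceptance probability is the
squared norm of a fixed projection of the final state.

A language is in $\BQP^A$ if some $M_i^A$ accepts its members with
probability at least $2/3$ and its nonmembers with probability at most
$1/3$.

\subsection{One-way functions}

The class $\UP$ contains the languages accepted in nondeterministic
polynomial time with at most one accepting path per input, and $\coUP$
contains their complements. As in~\cite{GS,FR}, we call $f$
\emph{one-way} if $f$ is injective and computable in polynomial time,
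$|w|$ is polynomially bounded in $|f(w)|$, and no polynomial-time
algorithm inverts $f$ on its range. These notions relativize by giving
every machine the oracle.

\subsection{Keys and codes}

A \emph{key} is a string that begins with $0$. Our test language is that
of~\cite{FR}, with one key at every length as in~\cite{MW}:
\[
L(A)=\{1^n : A \mbox{ contains a key of length $n$ that ends in $1$}\}.
\]
The \emph{code} of the computation of $M_i$ on $x$ is the string
\[
c(i,x)=1^i\,0\,x\,0\,1^{576t^3},\qquad\mbox{where } t=t_i(|x|).
\]
A code determines $i$ and $x$, and no code is a key. For fixed $i$, the
map $x\mapsto c(i,x)$ is computable in polynomial time. For $z=c(i,x)$,
let $p^A(z)$ be the probability that $M_i^A$ accepts $x$. Since $t<|z|$,
this number depends only on the values of $A$ on strings shorter than
$z$.

\begin{definition}
An oracle $A$ is \emph{good below $\ell$} if
\begin{itemize}
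\item $A$ contains exactly one key of each length $m$ with
  $1\leq m<\ell$, and
\item for each code $z$ with $|z|<\ell$, we have $A(z)=1$ if
  $p^A(z)\geq 2/3$ and $A(z)=0$ if $p^A(z)\leq 1/3$.
\end{itemize}
It is \emph{good} if it is good below every $\ell$.
\end{definition}

Being good below $\ell$ depends only on the strings of length less than
$\ell$. Every oracle is good below $1$.

\section{One-Way Functions}

We prove the theorem of Fortnow and Rogers in its strong form.

\begin{theorem}[Fortnow-Rogers]
\label{mainthm}
For some oracle $C$,
\[
\P^C=\BPP^C=\BQP^C\neq\UP^C\cap\coUP^C,
\]
and there is a one-way function relative to $C$.
\end{theorem}

The next lemma carries out one stage of the construction.

\begin{lemma}
\label{stagelem}
Let $i,\ell\geq 1$ and let $B$ be good below $\ell$. There are an
$n\geq\ell$ and a good oracle $B'$, agreeing with $B$ below $\ell$, such
that
\[
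B'(c(i,1^n))\neq L(B')(1^n).
\]
\end{lemma}

Proof of Theorem~\ref{mainthm}.
Let $C_0=\emptyset$ and $\ell_0=1$. At stage $i\geq 1$, apply
Lemma~\ref{stagelem} to $i$, $\ell_{i-1}$ and $C_{i-1}$ to get $n_i$ and
$C_i$. Put $\ell_i=|c(i,1^{n_i})|+1$, so that
$\ell_i>n_i\geq\ell_{i-1}$. Let $C$ be the oracle that agrees with each
$C_i$ below $\ell_i$. Then $C$ is good, and for every $i$,
\[
C(c(i,1^{n_i}))\neq L(C)(1^{n_i}).
\]

Suppose $M_i^C$ decides a language $K$ with bounded error. Since $C$ is
good, $K(x)=C(c(i,x))$ for all $x$. Hence $K\in\P^C$, and $K$ differs
from $L(C)$ at $1^{n_i}$. This shows both that $\P^C=\BPP^C=\BQP^C$ and
that $L(C)\notin\BQP^C$.

On the other hand, $L(C)\in\UP^C\cap\coUP^C$. On input $1^n$ with
$n\geq 1$, guess a key of length $n$ and check that it is in $C$. Exactly
one guess succeeds, and its last bit is $L(C)(1^n)$. Inputs of any other
form are not in $L(C)$.

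Finally, let $f(w)=1^{|w|}$ if $w$ is a key in $C$, and $f(w)=0w$
otherwise. This function is injective, never shortens its input, and is
computable with one query. Inverting it on $1^n$ gives the key of length
$n$, so a polynomial-time inverter would put $L(C)$ in $\P^C$. Thus $f$
is one-way. \qed

For Lemma~\ref{stagelem} we use the following form of the hybrid
argument~\cite{BBBV}.

\begin{lemma}[BBBV]
\label{hybridlem}
Let $z=c(i,x)$ and $t=t_i(|x|)$. Let $A$ be an oracle and
$(A_y)_{y\in Y}$ a finite family of oracles. Suppose that for each string
$w$ of length at most $t$, at most $k$ indices $y$ have
$A_y(w)\neq A(w)$. Then at most $576t^2k$ indices $y$ have
$|p^{A_y}(z)-p^A(z)|\geq 1/6$.
\end{lemma}

Proof of Lemma~\ref{stagelem}.
The length of $c(i,1^n)$ is polynomial in $n$, so we can choose
$n\geq\ell$ such that $z^*=c(i,1^n)$ has length less than $2^{n-2}$. Let
$Y$ be the set of keys of length $n$.

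We define a reference oracle $A$, which has no key of length $n$, and an
oracle $A_y$ for each $y\in Y$. All of them agree with $B$ below $\ell$.
At lengths $\ell$ and above they contain only keys and codes, chosen as
follows.
\begin{itemize}
\item The keys in $A$ are the strings $0^m$ with $m\neq n$. The keys in
  $A_y$ are these and $y$.
\item The codes $z$ are decided in order of length by
\[
A(z)=\begin{cases}
1 & \text{if } p^A(z)\geq 1/2,\\
0 & \text{otherwise,}
\end{cases}
\qquad\qquad
A_y(z)=\begin{cases}
1 & \text{if } p^{A_y}(z)\geq 2/3,\\
0 & \text{if } p^{A_y}(z)\leq 1/3,\\
A(z) & \text{otherwise.}
\end{cases}
\]
\end{itemize}
The recursion is well defined because the probabilities depend only on
strings shorter than $z$. By construction every $A_y$ is good.

Say that $y$ \emph{changes} a string $z$ if $A_y(z)\neq A(z)$. We show by
induction on $|z|$ that
\[
\mbox{\emph{each string $z$ is changed by at most $|z|$ keys $y\in Y$.}}
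\]
Unless $z$ is a code of length at least $\ell$, a key $y$ can change $z$
only by being equal to it, and the bound holds. So let $z=c(j,x)$ have
length at least $\ell$, and let $t=t_j(|x|)$. If $y$ changes $z$, then
either $p^{A_y}(z)\geq 2/3$ and $p^A(z)<1/2$, or $p^{A_y}(z)\leq 1/3$ and
$p^A(z)\geq 1/2$. In both cases the probabilities differ by at least
$1/6$. By induction, each string of length at most $t$ is changed by at
most $t$ keys. Lemma~\ref{hybridlem} with $k=t$ shows that $z$ is changed
by at most $576t^3<|z|$ keys, which completes the induction.

There are $2^{n-2}>|z^*|$ keys in $Y$ whose last bit differs from
$A(z^*)$. So one of them, $y$, does not change $z^*$. Take $B'=A_y$. Then
$B'(z^*)=A(z^*)$, while $L(B')(1^n)$ is the last bit of $y$. \qed

Proof of Lemma~\ref{hybridlem}.
Let $\varphi$ and $\varphi_y$ be the final states of $M_i(x)$ with
oracles $A$ and $A_y$. Let $\psi_j$ be the state just before the $j$th
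query with oracle $A$. Let $\Pi_y$ project onto the configurations that
ask about a string on which $A$ and $A_y$ differ.

Fix $y$. For $0\leq j\leq t$, let run $j$ answer the first $j$ queries
with $A$ and the rest with $A_y$. Run $0$ ends in $\varphi_y$ and run $t$
ends in $\varphi$. Runs $j-1$ and $j$ both reach $\psi_j$, and they apply
the same unitaries after the $j$th query. Their final states are
therefore at distance
\[
\|(O_A-O_{A_y})\psi_j\|=\|(O_A-O_{A_y})\Pi_y\psi_j\|\leq 2\|\Pi_y\psi_j\|.
\]
The acceptance probabilities of two unit vectors differ by at most twice
their distance. By the triangle and Cauchy--Schwarz inequalities,
\[
|p^{A_y}(z)-p^A(z)|^2\leq 4\|\varphi_y-\varphi\|^2
\leq 16\Big(\sum_{j=1}^t\|\Pi_y\psi_j\|\Big)^2
\leq 16t\sum_{j=1}^t\|\Pi_y\psi_j\|^2 .
\]
Each configuration lies in the range of at most $k$ of the $\Pi_y$, so
$\sum_y\|\Pi_y\psi_j\|^2\leq k$ for every $j$. Hence
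$\sum_y|p^{A_y}(z)-p^A(z)|^2\leq 16t^2k$, and at most $576t^2k$ terms of
this sum can be $1/36$ or more. \qed

\subsection{Extensions}

Two further properties of $C$ can be read off the proof. First, the
collapse holds for promise problems. The bit $C(c(i,x))$ is correct
whenever $M_i^C$ has bounded error on $x$, whatever the machine does on
other inputs.

Second, $C$ can be made recursive, like the oracle of~\cite{TY}. Take an
effective list of machines with rational amplitudes, and always choose
the least suitable $n$ and $y$. Each stage then needs only finitely many
values of $A$ and the $A_y$, and these are found by comparing rational
numbers.

\subsection{Cryptographic One-Way Functions}

The function $f$ is hard to invert only in the worst case, which is the
notion in the original theorem. Fortnow and Rogers also asked about
cryptographic one-way functions and suggested joining a random oracle to
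one that makes $\P=\PSPACE$. \c{C}akan, Khurana and
Tomer~\cite[Theorem 1.3]{CKT}, building on Blanc, Docter, Strassle and
Tan~\cite{BDST}, recently showed that $\P=\BQP$ with probability one
relative to a random oracle joined with a $\PSPACE$-complete set. Their
proof rests on a strong form of the Aaronson--Ambainis simulation
conjecture, which they establish. Our argument does not give that result.

\section{Conclusions}

An oracle can answer all of its own bounded-error quantum computations
and still keep a string hidden from them. It suffices to leave each
answer alone until the promise forces it to change. Quantum mechanics
enters only through Lemma~\ref{hybridlem}. With suitable padding, the
same construction therefore applies to any countable family of machines
for which the lemma holds with a polynomial in $t$ in place of $576t^2$.

\end{document}
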